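\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Rint}{\sideset{^R}{}\int}
\newcommand{\pa}{\partial}
\newcommand{\bN}{\mathbf N}
\newcommand{\oN}{\overline N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathsf A}
\newcommand{\sa}{\mathsf a}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbV}{\mathbb V}
\newcommand{\tc}{\widetilde c}
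\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator*{\FP}{FP}

\begin{document}

\title[Torsion forms of families with fibered cusps]{Analytic torsion forms and higher R-torsion of families of manifolds with fibered cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Cheeger-M\"uller theorem for families of manifolds with cusps or fibered cusps. It computes the renormalized Bismut-Lott torsion form, in every degree and modulo exact forms, from the torsion forms of the compactified family and of its boundary, together with explicit terms at infinity. The flat bundle is arbitrary and no Witt condition is imposed, so the continuous spectrum may reach zero. For trivial coefficients we obtain a comparison with the higher R-torsion of Igusa and Klein. The component of degree zero covers the setting of the theorem of Albin, Rochon and Sher.
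\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Cheeger-M\"uller theorem \cite{Ch,Mu1}, conjectured in \cite{RS} and extended to non-unitary coefficients in \cite{Mu2,BZ}, computes the analytic torsion of a closed manifold from a triangulation. It is the degree zero part of a statement about fiber bundles. Bismut and Lott \cite{BL} attach to a family of closed manifolds an even form on the parameter space, whose component of degree zero is the analytic torsion. The other components compute the higher R-torsion of Igusa and Klein \cite{Ig,BG,PZZ3}.

For a singular space, the combinatorial invariant is the intersection R-torsion of Dar \cite{Dar}. Albin, Rochon and Sher \cite{ARS2} related it, for isolated singularities, to the analytic torsion of a cusp metric on the regular part. Their theorem concerns a single odd-dimensional manifold. The flat bundle $F$ is unimodular, is trivial on the link $Z$, and satisfies the Witt condition $H^{\dim Z/2}(Z;F)=0$. Here we prove such a theorem for families, in every degree. We allow fibered cusps and make no assumption on $F$.

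Let $\overline{\cN}\to S$ be a bundle of compact manifolds $\oN$ whose boundaries are fibered, $Z\to\pa N\xrightarrow{\phi}Y$. On the interior $N$ and on $F$ we take metrics asymptotic to
\[
 \frac{dx^2}{x^2}+\phi^*g_Y+x^2g_Z\qquad\text{and}\qquad x^{2w-\dim Z}h_F ,
\]
where $x$ is a boundary defining function and $w\in\bbR$. In \cite{ARS2}, $S$ and $Y$ are points and $w=\frac12\dim Z$. Other values of $w$ give the other perversities.

Put $\cH^q=H^q(Z;F)$. The groups $V_q=H^{*-q}(Y;\cH^q)$ form graded flat bundles over $S$ with $L^2$ metrics. Let $V=\bigoplus V_q$ and $\chi_q=\chi(V_q)$, with $V_w=0$ if $w\notin\mathbb Z$. The Witt condition implies $V_w=0$. The cohomology of $\pa N$ is computed from $V$ by a spectral sequence. That of $\oN$ is computed from a bundle $E$, built from intersection cohomology and the $V_q$ with $q>w$. We write $\cT(\pa N|V)$ and $\cT(\oN|E)$ for the torsion forms of these compact families, normalized by the metrics of $V$ and $E$ (\S\ref{sec:ss}, \S\ref{sec:ih}). In degree zero the normalization is just a choice of bases in cohomology.

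Two further forms appear. Let $\vartheta_q(t)$ be the heat supertrace \eqref{eq:theta} of the family $Y$ with coefficients in $\cH^q$, where $p$-forms are given degree $p+q$, and put
\[
 \cE=\frac14\sum_q\Rint_0^\infty \erf\big((q-w)\sqrt t\,\big)\Big(\vartheta_q(t)+\frac{\chi_q}2\Big)\frac{dt}t .
\]
The second form, $\cS$, accounts for scattering at zero energy and is defined on the unit interval in \eqref{eq:S}. It has no component of degree zero, and it vanishes if $V_w=0$ or if the metric of $V_w$ is parallel. We write $\equiv$ for equality modulo exact forms.

\begin{mainthm}[A Cheeger-M\"uller theorem for families with fibered cusps]\label{thm:main}
Let $\cN\to S$ be a family of odd-dimensional manifolds with fibered cusps, let $F$ be any flat vector bundle on $\overline{\cN}$, and let $w\in\bbR$. Suppose that the metrics are product-type to order two, as in \S\ref{sec:metrics}. Then the renormalized analytic torsion form $\cT(N)$ is well defined modulo exact forms, and
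\[
 \cT(N)\equiv\cT(\oN|E)-\frac12\cT(\pa N|V)-\frac{\chi(V)+\chi_w}4\log2-\cE-\cS .
\]
The first two terms on the right may be computed with any metrics on $\oN$ and $F$ that are products near the boundary.
\end{mainthm}

\begin{remark}
If $Y$ is a point, then $\cE$ is the constant
\[
 \frac14\sum_{q\ne w}(-1)^q\dim H^q(Z;F)\,(2q+1)\sign(q-w)\log|2q-2w| .
\]
So for Witt bundles on families with ordinary cusps, $\cT(N)\equiv\cT(\oN|E)-\frac12\cT(\pa N|V)$ in all positive degrees. For fibered cusps, $\cE$ can be a closed form whose class varies with $g_Y$; see \S\ref{sec:ex}.
\end{remark}

If $S$ is simply connected, every flat bundle $W$ on $S$ has a parallel metric. We write $\tc(W)$ for the secondary form \eqref{eq:tc} from a parallel metric to the given one.

\begin{maincor}\label{cor:IK}
Suppose in addition that $S$ is closed and simply connected, that the fibers are oriented, and that $F$ is the trivial line bundle. Then in each degree $4k>0$,
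\[
 \cT(N)+\cE+\cS-\tc(E)+\tfrac12\tc(V)\equiv b_k\Big(\tau^{\mathrm{IK}}(\overline{\cN})-\tfrac12\tau^{\mathrm{IK}}(\pa\cN)\Big),
\]
where $\tau^{\mathrm{IK}}\in H^{4k}(S;\bbR)$ is the Igusa-Klein torsion and $b_k\ne0$ is the universal constant relating the two torsions for closed odd-dimensional fibers.
\end{maincor}

The earlier comparison theorems for cusps that we know of are all in degree zero. Vertman \cite{Ve} treats unitary Witt bundles by gluing. Fibered cusps are treated in \cite{ARS1} when $\dim Y$ is even and $H^*(Z;F)=0$, and cylindrical ends by Hassell \cite{Ha}. Pfaff \cite{Pf} and M\"uller and Rochon \cite{MR1,MR2} consider locally symmetric spaces. Their bundle metrics in general have several rates of growth at infinity and are not covered here. For families with cusps, the index theorem is due to Albin and Rochon \cite{AR}, building on Vaillant \cite{Va}. We do not treat stratified spaces of depth greater than one, and we construct $\cT(N)$ only modulo exact forms.

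As in \cite{Ha,ARS1,Pf}, we approximate $N$ by compact manifolds $N_u$. We follow the torsion integral over $[t,\infty)$, which has an exact variation formula, and let $u\to\infty$ before $t\to0$. To exchange these limits we count Clifford variables in the base directions, in the spirit of the adiabatic limits of \cite{BB,DM,Ma}. The cusp direction gains one power of $\sqrt t$, and this makes a uniform construction of the heat kernel unnecessary. At large times, eigenvalues of size $u^{-2}$ are described by an interval, as for cylindrical ends \cite{Ha,PZZ1}. The exponentially small ones are described by a spectral sequence, as in \cite{DM,Ma}.

Section \ref{sec:def} contains the definitions and \S\ref{sec:model} compares the cusp with its model operator. The small eigenvalues are studied in \S\ref{sec:small}, and the limit of the torsion forms in \S\ref{sec:limit}. In \S\ref{sec:CM} we prove Theorem \ref{thm:main}, together with a version in even dimensions, and pass to R-torsion.

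\section{Fibered cusp metrics and analytic torsion forms}\label{sec:def}

Two forms on $S$ satisfy $\alpha\equiv\beta$ if they have the same integral over every smooth cycle. In degree zero this is equality. In statements involving $\equiv$, limits and finite parts are taken after integration over a fixed cycle. Constants are uniform on compact subsets of $S$, and brackets are supercommutators. For a graded bundle $W$, put $\chi'(W)=\sum(-1)^kk\operatorname{rk}W^k$.

Let $\Log t=\log t+\gamma$, where $\gamma$ is Euler's constant. If
\[
 \int_t^T\theta(s)\frac{ds}s=I+a\Log T+a'\Log t+\sum_{j=1}^Ja_jt^{-j/2}+o(1)\qquad(t\to0,\ T\to\infty),
\]
we set $\Rint_0^\infty\theta\,\frac{ds}s=I$. We define $\Rint_t^\infty$ in the same way. When $\theta$ has asymptotic expansions at both ends, $I$ is the derivative at $z=0$ of the continuation of $\Gamma(z)^{-1}\int s^{z}\theta\,\frac{ds}s$, so this is the usual zeta regularization.

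\subsection{Analytic torsion forms}
Consider a bundle over $S$ with compact fiber $M$, a horizontal distribution, a metric on the fibers, and a flat bundle $F$ with a metric. If $M$ has a boundary, we take these data to be products near it and impose absolute boundary conditions. This amounts to working with invariant forms on the double.

The exterior derivative of the total space is a flat superconnection $A'$ on $\Omega^*(M;F)$. Let $A''$ be its adjoint \cite{BL} and let $\bN$ be the degree of forms on $M$. Then
\[
 X_t=t^{-\bN/2}A''t^{\bN/2}-t^{\bN/2}A't^{-\bN/2}=\sqrt t\,(d^*-d)+B_t,\qquad B_t=\omega+t^{-1/2}\mathsf T .
\]
Here $\omega$ and $\mathsf T$ are a one-form and a two-form on $S$ with values in bundle endomorphisms. The first is the logarithmic derivative of the inner product under horizontal transport. The second is a Clifford multiplication by the curvature of the horizontal distribution. We set
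\begin{equation}\label{eq:theta}
 \theta(t)=\Str\big(\bN e^{X_t^2}\big),\qquad \cT(M)=\frac12\Rint_0^\infty\theta(t)\frac{dt}t .
\end{equation}
In degree zero this is the logarithm of the analytic torsion of \cite{ARS2}. In each degree it is a universal non-zero multiple of the form of \cite{BL}. The same definitions apply to a finite rank complex of flat bundles.

For a flat bundle $W$ with metric $g$, let $\omega_W=g^{-1}\nabla g$. Let $H=H^*(M;F)$, with its $L^2$ metric $g_{L^2}$. By \cite[\S\S II--III]{BL}, we have $\Str e^{X_t^2}=\chi(H)$ and $\theta(t)=\chi'(H)+O(t^{-1/2})$ as $t\to\infty$, and the compression of $\omega$ to harmonic forms is $\omega_H$. For a path of metrics on a graded flat bundle, the form
\begin{equation}\label{eq:tc}
 \tc(g_0,g_1)=\frac12\int_0^1\Str\big(g_s^{-1}\dot g_s\,e^{\omega_s^2}\big)\,ds
\end{equation}
depends, modulo exact forms, only on the endpoints. We will often use that $\Str(Pe^{\omega^2})=\Str P$ when $P$ is even and commutes with $\omega$.

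\subsection{Normalization by a spectral sequence}\label{sec:ss}
Suppose that $H$ is the limit of the spectral sequence of a filtration indexed by finitely many real levels $a$. The first page is $E=E_1=\bigoplus E^{(a)}$, and $d_j$ lowers the level by the $j$th smallest positive difference of levels. Suppose that the pages, the differentials and the filtration of $H$ are flat. Metrics on the $E^{(a)}$ induce metrics on all pages, through $E_{j+1}=\ker d_j\cap\ker d_j^*\subset E_j$.

Split the filtration of $H$ smoothly, and let $g_\lambda$ be the metric on $H$ obtained by multiplying the norm of $E_\infty^{(a)}$ by $\lambda_a$. For consecutive levels $a<a'$, the blocks of $g_\lambda^{-1}\nabla g_\lambda$ joining levels $\le a$ to levels $\ge a'$ are $O(\lambda_a/\lambda_{a'})$. Hence, as all the ratios $\lambda_{a'}/\lambda_a$ tend to infinity, the limit
\begin{equation}\label{eq:ginf}
 \tc(g_\infty,g_{L^2})\equiv\lim\Big(\tc(g_\lambda,g_{L^2})+\sum_a\chi(E_\infty^{(a)})\log\lambda_a\Big)
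\end{equation}
exists. Following \cite{Ma}, we normalize the torsion by setting
\[
 \sA(M|E;t)=\frac12\Rint_t^\infty\theta(s)\frac{ds}s-\sum_j\cT(E_j,d_j)-\tc(g_\infty,g_{L^2}).
\]
We define $\cT(M|E)$ by the same formula with $t=0$. In degree zero it is the torsion $\overline{\operatorname{LAT}}(M,\mu,F)$ of \cite{ARS2}, where $\mu$ corresponds to an orthonormal basis of $E$ under $\det H\cong\det E$.

\begin{lemma}\label{lem:var}
If the metrics on $M$ and $F$ depend on $u$, and $\pa_u\langle\cdot,\cdot\rangle=\langle\alpha\,\cdot,\cdot\rangle$, then
\[
 \pa_u\sA(M|E;t)\equiv-\tfrac12\Str\big(\alpha e^{X_t^2}\big).
\]
Changing the metric of $E$ from $g$ to $g'$ adds $\tc(g,g')$ to $\sA$, modulo exact forms.
\end{lemma}

\begin{proof}
This is the transgression argument of \cite{BGS,BL}. Keep $A'$ fixed and multiply the inner product by $t^{\bN}$. Then $\mathcal F=[A',A'']$ is conjugate to $-X_t^2$, and $\pa_uA''=[A'',\alpha]$, $t\pa_tA''=[A'',\bN]$. Put
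\[
 (P,Q)=\int_0^1\Str\big(Pe^{-s\mathcal F}Qe^{-(1-s)\mathcal F}\big)\,ds .
\]
Both superconnections commute with $\mathcal F$, so they can be moved across this pairing modulo exact forms. Also $([\mathcal F,\bN],\alpha)=0$, because $[\bN,\alpha]=0$. Therefore
\[
 \pa_u\theta=-(\bN,[A',[A'',\alpha]])\equiv-([A',[A'',\bN]],\alpha)=t\pa_t\Str\big(\alpha e^{X_t^2}\big).
\]
Integrate from $t$ to $\infty$. The term at infinity cancels the variation of $\tc(g_\infty,g_{L^2})$. For the last assertion, apply the same identity to each $(E_j,d_j)$ and add.
\end{proof}

\subsection{Fibered cusp metrics}\label{sec:metrics}
Let $\overline{\cN}\to S$ have compact fiber $\oN$ of dimension $m$, and let $\pa\cN\xrightarrow{\phi}\cY\to S$ be fiber bundles with closed fibers $Z$ and $Y$ of dimensions $v$ and $n$. Fix a collar with coordinate $x=e^{-r}$, so that the end of the interior $\cN$ is $[0,\infty)_r\times\pa\cN$. We trivialize $F$ along $r$ by its connection.

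Choose horizontal distributions for $\phi$ and for $\cY\to S$. On the end, we take the horizontal distribution of $\cN$ to be the pull-back of their composition. The {\bf product-type} metrics are
\begin{equation}\label{eq:pt}
 dr^2+\phi^*g_Y+e^{-2\varphi}g_Z,\qquad e^{(v-2w)\varphi}h_F,\qquad\text{with }\varphi=r,
\end{equation}
where $g_Y$, $g_Z$, $h_F$ are independent of $r$. Metrics are {\bf product-type to order two} if, in the natural orthonormal frames of \eqref{eq:pt}, they differ from \eqref{eq:pt} by terms in $x^2C^\infty(\overline{\cN})$. This includes the even metrics of \cite{ARS2}. We define
\[
 \theta(t)=\FP_{z=0}\Str\big(x^z\bN e^{X_t^2}\big),\qquad\cT(N)\equiv\frac12\Rint_0^\infty\theta(t)\frac{dt}t .
\]
Their existence is proved in Proposition \ref{prop:conv} and Theorem \ref{thm:gen}.

\subsection{Intersection cohomology}\label{sec:ih}
Let $\Omega_w$ be the complex of smooth forms $\sigma$ on $\oN$ such that the pull-backs of $\sigma$ and $d\sigma$ to $\pa N$ have degree at most $w$ along $Z$. Its cohomology $\IH_w$ is the intersection cohomology of the space obtained by collapsing the fibers of $\phi$, for the perversity that retains the degrees $q\le w$ of the link \cite{BHS,HHM}. The quotient $\Omega_q/\Omega_{q-1}$ has cohomology $V_q$. Let $\ell:\IH_w\to V_w$ be the resulting map and $L$ its image. Put $a_q=q-w$ and $V_>=\bigoplus_{q>w}V_q$.

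The complex $\Omega^*(\oN;F)$, filtered by the $\Omega_q$ with $q\ge w$, has a filtered quasi-isomorphic model on $\IH_w\oplus V_>$. This model is unique up to a filtered isomorphism inducing the identity on the graded pieces. Refining its filtration by $\ker\ell\subset\IH_w$ gives a spectral sequence with first page
\[
 E=\ker\ell\oplus L\oplus\bigoplus_{q>w}V_q,\qquad\text{at the levels }0,\ \tfrac12,\ a_q .
\]
It converges to $H^*(\oN;F)$. It is flat, since horizontal transport preserves all the data. We will see that $\ker\ell$ is the space of $L^2$ harmonic forms on $N$, and we give it the $L^2$ metric. The bundle $L$ has the metric induced from $V_w$. For $\pa N$ we use the Leray spectral sequence, with $V_q$ at level $a_q$.

\subsection{Cusp truncation}
Fix a smooth nondecreasing function $\varphi_0$, equal to $r$ for $r\le-4$ and to $0$ for $r\ge-3$, and let $\varphi_u(r)=u+\varphi_0(r-u)$. For large $u$, let $N_u=\{r\le u\}$. We give it the metrics of $N$ for $r\le u-7$, cut off the $O(x^2)$ terms by a fixed function of $r-u$ on $[u-7,u-6]$, and use \eqref{eq:pt} with $\varphi=\varphi_u$ for $r\ge u-6$. Its heat supertrace is denoted $\theta_u$.

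A {\bf tube} is a piece $[u/2,u']\times\pa N$ of $N_{u'}$, where $u\le u'\le4u$, made a product near its left end in the same way.

\section{Analysis of the model operator}\label{sec:model}

\subsection{Functional calculus}
Let $\mathsf D$ be skew-adjoint on a closed subspace of a Hilbert space, and extend $R_z=(z-\mathsf D)^{-1}$ by zero. Let $B$ be a form of positive degree on $S$ with bounded coefficients. If $X$ is the sum of $\mathsf D$ and the compression of $B$, then
\[
 (z-X)^{-1}=\sum_jR_z(BR_z)^j,\qquad e^{X^2}=\frac1{2\pi i}\int_{\operatorname{Re}z=\pm1}e^{z^2}(z-X)^{-1}dz,
\]
and the sum is finite. We apply this to $\mathsf D=\sqrt t(d^*-d)$. It is conjugate by $i^{\bN}$ to $i\sqrt tD$, where $D=d+d^*$. We write $\Delta=D^2$.

\begin{lemma}\label{lem:calc}
The following hold, with constants polynomial in the norms of $B$ and $B'$.
\begin{itemize}
\item[(a)] $\Tr|e^{X^2}|^{1/2}\le C\Tr(1-\mathsf D^2)^{-m}$, coefficient by coefficient.
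\item[(b)] $\|e^{X^2}-e^{X'^2}\|\le C(\|R_2-R_2'\|+\|B-B'\|)$.
\item[(c)] If two of our families agree where $r$ is within $l$ of its values on a region $K$ defined by $r$, then $\|1_K(e^{X_t^2}-e^{X_t'^2})1_K\|\le Ce^{-cl/\sqrt t}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), write $e^{X^2}$ as $(2-X)^{-4m}$ times a bounded operator and use H\"older's inequality. For (b), use
\[
 R_z-R_z'=\big(1-(z-2)R_z\big)(R_2-R_2')\big(1-(z-2)R_z'\big).
\]
For (c), we may assume $l\ge\sqrt t$. If $\varrho(r)$ is bounded and $1$-Lipschitz and $c$ is small, conjugation by $e^{c\varrho/\sqrt t}$ changes $\mathsf D$ by an operator of norm at most $\frac12$. So the resolvents decay like $e^{-c|r-r'|/\sqrt t}$ off the diagonal. Now use
\[
 (z-X)^{-1}\kappa-\kappa(z-X')^{-1}=(z-X)^{-1}[X,\kappa](z-X')^{-1},
\]
with a cutoff $\kappa$ equal to one within distance $l/2$ of $K$.
\end{proof}

Since $\|A\|_1\le\|A\|^{1/2}\Tr|A|^{1/2}$, part (a) turns (b) and (c) into estimates in trace norm. We will use this without further comment.

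\subsection{The model operator}
We identify forms on the end isometrically with forms for the metrics \eqref{eq:pt} with $\varphi=0$. The Sobolev space $H^1$ refers to these cylindrical metrics. Let $\sa=\bN_Z-w$, where $\bN_Z$ is the degree along $Z$. The isometry is $\exp(e^{-2\varphi}k)e^{\varphi\sa}$. Here $k$ accounts for the $O(x^2)$ terms. It is the sum of a derivation of $\Lambda T^*N$ and an endomorphism of $F$, and it is bounded with all derivatives.

On $\pa\cN$ the exterior derivative is $d_Z+d_H+d_R$, with terms changing $\bN_Z$ by $1,0,-1$. Conjugation by $e^{\varphi\sa}$ turns $A'$ into
\[
 e^\varphi d_Z+dr\wedge(\pa_r-\varphi'\sa)+d_H+e^{-\varphi}d_R .
\]
For an orthonormal coframe $e^0=dr,e^1,\dots,e^n$ of $\bbR\times Y$, put $c_j=e^j\wedge{}-\iota_j$ and $\hat c_j=e^j\wedge{}+\iota_j$. We call these, and the one-forms on $S$, {\bf base generators}. Conjugating by $\exp(e^{-2\varphi}k)$ and adding the adjoint gives
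\begin{equation}\label{eq:A}
\begin{gathered}
 \bbA:=A'+A''=e^\varphi D_Z+\bbA_1+e^{-\varphi}Q+e^{-2\varphi}Q',\\
 \bbA_1=D_r+d_H+d_H^*,\qquad D_r=c_0\pa_r-\varphi'\hat c_0\sa .
\end{gathered}
\end{equation}
Here $Q$ is $d_R+[k,d_Z]$ plus its adjoint, so it differentiates only along $Z$, and $Q'$ differentiates only along $N$. Both have order one and uniformly bounded coefficients. Their first-order terms contain at most one base generator. The terms of order zero contain at most two in $Q$ and at most three in $Q'$. Indeed, in an orthonormal frame an exterior derivative has first-order terms linear in the Clifford variables and terms of order zero at most cubic in them. Conjugation preserves this shape, and $d_Z$ contains no base generator.

In particular $D=e^\varphi D_Z+D_1+e^{-\varphi}D_2$, where $D_1$ is the part of $\bbA_1$ of degree zero on $S$ and $D_2:H^1\to L^2$ is uniformly bounded. The forms $\omega$ and $\mathsf T$ are uniformly bounded.

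Let $\Pi$ be the projection onto $\ker D_Z=\bigoplus\cH^q$. Compressing the terms of order $e^0$ by $\Pi$ gives the {\bf model family}. Its fiber is an interval times $Y$, and its coefficients are the $\cH^q$ with metrics multiplied by $e^{2a_q\varphi}$. We mark its operators with the letter $b$. Thus $D_b=D_r+D_Y$, where $\ker D_Y=V$, and $\Pi B_t\Pi-B_{b,t}=O((1+t^{-1/2})e^{-\varphi})$.

\begin{lemma}\label{lem:ell}
Uniformly on $N$, on the $N_u$ and on tubes,
\begin{equation}\label{eq:E1}
 \|\sigma\|_{H^1}+\|e^\varphi D_Z\sigma\|\le C(\|D\sigma\|+\|\sigma\|),
\end{equation}
where the second term is taken on the end. On a slab $\{j\le r\le j+1\}$,
\begin{equation}\label{eq:E2}
 \|\Pi^\perp\sigma\|+\|(\Pi D-D_b\Pi)\sigma\|\le Ce^{-j}(\|D\sigma\|+\|\sigma\|),
\end{equation}
with the norms on the right taken on a slightly larger slab. The analogous estimates hold on $\pa N_u$, with $j=u$.
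\end{lemma}

\begin{proof}
The operator $[e^\varphi D_Z,\bbA_1]$ is a sum of terms $e^\varphi\gamma A$. Here $\gamma$ is a base generator, and $A$ is a first-order vertical operator which is a multiple of $D_Z$ or a commutator with it. So $\Pi A\Pi=0$ and $A=A\Pi^\perp+\Pi^\perp A\Pi$. Since $D_Z$ is elliptic with kernel of constant rank,
\begin{equation}\label{eq:cross}
 |\langle e^\varphi A\sigma,\sigma'\rangle|\le C\big(\|e^\varphi D_Z\sigma\|\,\|\sigma'\|+\|\sigma\|\,\|e^\varphi D_Z\sigma'\|\big).
\end{equation}
For $\sigma$ supported in the end, doubling across the boundary if necessary, we obtain
\[
 \|(e^\varphi D_Z+D_1)\sigma\|^2\ge\tfrac12\|e^\varphi D_Z\sigma\|^2+\|D_1\sigma\|^2-C\|\sigma\|^2 .
\]
The operator $D_Z+D_1$ is uniformly elliptic, and $e^{-\varphi}D_2$ can be absorbed where $r$ is large. On the remaining compact set $D$ is elliptic. This proves \eqref{eq:E1}. Finally $\Pi D-D_b\Pi=\Pi D_1\Pi^\perp+e^{-\varphi}\Pi D_2$ and $[\Pi,D_1]$ is bounded, which gives \eqref{eq:E2}.
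\end{proof}

By \eqref{eq:E1} and the min-max principle, on $N_u$ and on tubes we have
\begin{equation}\label{eq:crude}
 \Tr(1+\Delta)^{-m}\le Cu .
\end{equation}
Let $\theta^b_u$ be the heat supertrace of the model on $[0,u]\times Y$, with absolute conditions at both ends. Let $\theta^b_\infty$ be the renormalized one on $[0,\infty)\times Y$.

\begin{proposition}\label{prop:conv}
\begin{itemize}
\item[(a)] On tubes and on $\pa N_u$, we have $\|(D-i)^{-1}-(D_b-i)^{-1}\Pi\|\le Ce^{-u/2}$ and $\|e^{X_t^2}-e^{X_{b,t}^2}\Pi\|_1\le C(t+t^{-1})^Ce^{-cu}$.
\item[(b)] Let $\alpha$ be a bundle endomorphism supported in a slab of bounded width at $r=j$, on $N_u$ or on $N$. For $t\le t_0$,
\[
 \big|\Str(\alpha e^{X_t^2})-\Str(\Pi\alpha\Pi\,e^{X_{b,t}^2})\big|\le C\|\alpha\|\,t^{-C}e^{-cj}.
\]
\item[(c)] The form $\theta(t)$ exists, and $\theta_u-\theta_u^b\to\theta-\theta^b_\infty$ locally uniformly in $t>0$.
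\end{itemize}
\end{proposition}

\begin{proof}
The difference of resolvents in (a) is
\[
 \Pi^\perp(D-i)^{-1}+(D_b-i)^{-1}(D_b\Pi-\Pi D)(D-i)^{-1}.
\]
So (a) follows from \eqref{eq:E2}, Lemma \ref{lem:calc} and \eqref{eq:crude}.

By Lemma \ref{lem:calc}(c), the heat operators of $N_u$ and $N_{u'}$, for $u\le u'\le2u$, differ on $\{r\le3u/4\}$ by $O(t^{-C}e^{-cu})$ in trace norm. They converge on compact sets to that of $N$. Summing dyadically reduces (b) to the case $u\le4j$. There we compare with a tube, do the same for the model, and use (a).

The contribution of a slab to the model on $[0,\infty)$ tends exponentially to a constant. By (b) the same is true on $N$, so $\theta$ exists. The differences between the slab contributions of $N_u$ and of its model are summable uniformly in $u$, and (c) follows by dominated convergence.
\end{proof}

\subsection{Analytic torsion contribution of the model}
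Let $\theta_u^a$ and $\sA_u^a(t)$ denote $\theta$ and $\sA$ for the interval $[0,u]$ with weight $e^{2a\varphi_u}$, normalized by the basis $1$ of $H^0$. Put $m_a(u)=\int_0^ue^{2a\varphi_u}dr$. Since $X_{b,t}^2=-tD_r^2+X_{Y,t}^2$, we have
\begin{equation}\label{eq:model}
\begin{aligned}
 \theta_u^b&=\sum_q\big(\vartheta_q+\chi_q\theta_u^{a_q}\big),\\
 \theta_\infty^b&=\sum_q\Big(\tfrac12\big(1-\erf(a_q\sqrt t)\big)\vartheta_q+\tfrac14\chi_qe^{-ta_q^2}\Big).
\end{aligned}
\end{equation}
For the second line, note that the Laplacian on the half-line is $-\pa_r^2+a^2$. It has the Dirichlet condition on one-forms and the condition $f'=af$ on functions. By the method of images the renormalized heat traces are $-\frac14e^{-ta^2}$ and $-\frac14e^{-ta^2}+\frac12(1-\erf(a\sqrt t))$.

The zeta determinant of a Dirichlet Schr\"odinger operator on $[0,u]$ is $2y(u)$, where $y$ is the null solution with $y(0)=0$ and $y'(0)=1$ \cite{BFK}. On one-forms, $y(r)=e^{-a\varphi_u}\int_0^re^{2a\varphi_u}$. Therefore
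\begin{equation}\label{eq:1d}
 \FP_{t=0}\sA_u^a(t)=\tfrac12\log2-\tfrac12au,
\end{equation}
where finite parts discard multiples of $\Log t$. If $a\ne0$, this Dirichlet operator is bounded below by a positive constant independent of $u$, by Hardy's inequality, since $\varphi_u-r$ is bounded. So for fixed $s>0$,
\begin{equation}\label{eq:1dlong}
 \sA_u^a(su^2)=-\tfrac12\log m_a(u)+o(1)\qquad(a\ne0,\ u\to\infty).
\end{equation}
Direct Mellin transforms give, for $a\ne0$,
\begin{equation}\label{eq:mellin}
 \Rint_0^\infty e^{-ta^2}\frac{dt}t=-2\log|a|,\qquad\Rint_0^\infty\erf(a\sqrt t)\frac{dt}t=2\sign(a)\log|2a| .
\end{equation}

Finally, consider $V_w$-valued forms on $[0,1]_y$ which lie in $L\oplus dy\wedge L^\perp$ at $y=0$ and in $V_w$ at $y=1$. Let $\theta_L(s)=\Str(\bN e^{X^2})$ for $X=\sqrt s(d^*-d)+\omega_{V_w}$, and define
\begin{equation}\label{eq:S}
 \cS=\frac12\Rint_0^\infty\big(\theta_L(s)-\theta_{V_w}(s)\big)\frac{ds}s .
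\end{equation}
Rescaling turns $X$ into an $s$-independent operator on $[0,s^{-1/2}]$. By Lemma \ref{lem:calc}(c), the integrand is therefore a constant form plus $O(e^{-c/\sqrt s})$ as $s\to0$. In degree zero, replacing $V_w$ by $L$ changes the eigenvalues $(\pi j)^2$ on $L^\perp$ into $\pi^2(j-\frac12)^2$. The constant is then $-\chi'(L^\perp)-\frac12\chi(L^\perp)$. Both sequences have determinant $2$, so $\cS$ vanishes in degree zero. It vanishes identically if $\omega_{V_w}$ preserves $L$.

\section{Cusp truncation and small eigenvalues}\label{sec:small}

Until \S\ref{sec:smallcx} we work in a single fiber.

\subsection{A finite dimensional model of the boundary}

\begin{lemma}\label{lem:hpl}
There are a differential $\pa$ on $V$ that strictly lowers $q$, chain maps $\mathsf i:V\to\Omega^*(\pa N;F)$ and $\mathsf p:\Omega^*(\pa N;F)\to V$, and an operator $\mathsf k$ on smooth forms, with
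\[
 \mathsf{pi}=1,\qquad1-\mathsf{ip}=d\mathsf k+\mathsf kd .
\]
These operators are $L^2$-bounded and do not raise $\bN_Z$. The maps $\mathsf i$ and $\mathsf p$ differ from the inclusion and the orthogonal projection by terms that lower $\bN_Z$.
\end{lemma}

\begin{proof}
We apply the homological perturbation lemma \cite{Cr} twice. First contract $d_Z$ onto $\Omega^*(Y;\cH)$ with $k_0=d_Z^*\Delta_Z^{-1}$, and perturb by $d'=d-d_Z$. The new operators are
\[
 \sum_j(-k_0d')^j\Pi,\qquad\Pi\sum_j(-d'k_0)^j,\qquad\sum_j(-k_0d')^jk_0 .
\]
The sums are finite because $d'$ raises the degree along $Y$. Since $k_0^2=k_0\Pi=\Pi k_0=0$, they commute with functions on $Y$. So they are families of vertical pseudodifferential operators of order at most zero. The new differential is the flat connection of $\cH$ plus a bundle map lowering $q$.

Next contract that flat connection onto $V$ by Hodge theory on $Y$, and perturb by this bundle map. The sums are again finite, with bounded terms. Compose the two contractions.
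\end{proof}

Regard $V_>$ as a quotient complex of $V$, and let $\mathsf p_>$ be the induced map. Fix $\delta\in(0,\frac12]$ such that $a_q\ge2\delta$ for every integer $q>w$ and $\sa^2+D_Y^2\ge4\delta^2$ on the orthogonal complement of $V_w$. By Lemma \ref{lem:hpl}, in the norm of the slice at $r$,
\begin{equation}\label{eq:pbound}
 \|\mathsf p_>\|\le Ce^{-2\delta r}.
\end{equation}
Let $\pi_r\sigma\in V_>$ be $\mathsf p_>$ applied to the pull-back of $\sigma$ to that slice. On $N_u$ the inclusion $\Omega_w\subset\ker\pi_u$ is a quasi-isomorphism, again by the lemma.

Let $N_0=\{r\le0\}$. The complex $\mathcal C^k=\Omega^k(N_0;F)\oplus V_>^{k-1}$, with $d(\sigma,\xi)=(d\sigma,\pi_0\sigma-\pa\xi)$, also computes $\IH_w$. The map
\[
 J_u\sigma=\Big(\sigma|_{N_0},\ -\int_0^u\mathsf p_>\iota_{\pa_r}\sigma\,dr\Big)\qquad\text{satisfies}\qquad J_ud\sigma=dJ_u\sigma-(0,\pi_u\sigma),
\]
and it induces the identification of $H(\ker\pi_u)$ with $H(\mathcal C)$. By \eqref{eq:pbound}, $J_\infty$ is a chain map on forms with $\sigma,d\sigma\in e^{\delta r/2}L^2(N)$. A closed form $\zeta$ in this space thus has a class $[\zeta]=[J_\infty\zeta]\in\IH_w$.

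\subsection{Harmonic forms}
We need a Hodge theorem of the kind proved in \cite{HHM,Hu}. We derive it along with the estimates, using a function space in the manner of \cite{Ca}.

Let $\Pi_0$ be the projection onto $\bbV=V_w\oplus dr\wedge V_w$ in each slice. Let $\sigma^0$ be $\Pi_0\sigma$ times a fixed cutoff that vanishes for $r\le0$ and equals one for $r\ge1$, and let $\sigma^\perp=\sigma-\sigma^0$. Let $\mathfrak W$ be the space of locally $H^1$ forms on $N$ for which
\[
 \|\sigma\|_{\mathfrak W}=\|D\sigma\|+\|\pa_r\sigma^0\|+\|\sigma^\perp\|
\]
is finite. Let $\cK$ be the kernel of $D$ on $\mathfrak W$.

\begin{lemma}\label{lem:harm}
\begin{itemize}
\item[(a)] The space $\cK$ is finite dimensional and graded, and its elements are closed and coclosed. There is a compact set $K$ such that $\|\sigma-\zeta\|_{\mathfrak W}\le C\|D\sigma\|$, where $\zeta$ is the $L^2(K)$-orthogonal projection of $\sigma\in\mathfrak W$ to $\cK$.
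\item[(b)] Each $\zeta\in\cK$ has a limit $\zeta(\infty)\in\bbV$, with $e^{\delta r}(\zeta-\zeta(\infty))$ and $e^{\delta r}\pa_r\zeta^0$ in $L^2$. If $L'\subset V_w$ is the space of tangential parts of these limits, then $\zeta(\infty)\in L'\oplus dr\wedge L'^\perp$.
\item[(c)] The tangential part of $\zeta(\infty)$ is $\ell[\zeta]$. The map $\zeta\mapsto[\zeta]$ is injective on $\cK_a=\{\zeta\in\cK:\zeta(\infty)\in V_w\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On the line, $D_b=c_0\pa_r$ on the range of $\Pi_0$, and $D_b^2\ge4\delta^2$ on its complement. So for $\sigma$ compactly supported far out in the end, \eqref{eq:E2} gives
\[
 \|\pa_r\sigma^0\|+\|\sigma^\perp\|\le C(\|D\sigma\|+\|e^{-r}\sigma\|).
\]
Hardy's inequality $\|\sigma^0/r\|\le2\|\pa_r\sigma^0\|$ absorbs the last term. It also shows that compactly supported forms are dense in $\mathfrak W$. Hence $\|\sigma\|_{\mathfrak W}\le C(\|D\sigma\|+\|\sigma\|_{L^2(K)})$ and $\|D\sigma\|^2=\|d\sigma\|^2+\|d^*\sigma\|^2$ on $\mathfrak W$. Rellich's theorem gives (a).

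(b) We have $\zeta\in(1+r)L^2$, so \eqref{eq:E2} shows that $\Pi^\perp\zeta$ and $D_b\Pi\zeta$ lie in $e^{-\delta r}L^2$. This gives the claims for $\zeta^0$. For $(\Pi-\Pi_0)\zeta$, multiply by a cutoff and by $e^{\delta\min(r,R)}$, use $D_b^2\ge4\delta^2$, and let $R\to\infty$. Finally, for $\zeta,\zeta'\in\cK$ and cutoffs $\kappa_R=\kappa(r-R)$ exhausting $N$,
\[
 0=\langle d(\kappa_R\zeta),\zeta'\rangle\longrightarrow-\langle dr\wedge\zeta(\infty),\zeta'(\infty)\rangle .
\]

(c) Let $\zeta$ be any smooth closed form in $e^{\delta r/2}L^2$. Applied slice by slice, $\mathsf i$, $\mathsf p$ and $\mathsf k$ are bounded on this space, since they do not raise $\bN_Z$. Write $\mathsf p\zeta=f+dr\wedge f_1$. Define $\beta_q=-\int_r^\infty(f_1)_q$ for $q>w$ and $\beta_q=\int_0^r(f_1)_q$ for $q\le w$. By Hardy's inequality $\beta$ lies in the weighted space. The form $\xi=\mathsf p\zeta-d\beta=f-\pa\beta$ is closed and has no $dr$ component, so it is constant. The growth condition forces $\xi\in\bigoplus_{q\le w}V_q$.

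On the end we now have $\zeta=\mathsf i\xi+d(\mathsf i\beta+\mathsf k\zeta)$, so $\ell[\zeta]=\xi_w$. Since $\beta_q\to0$ for $q>w$, we have $f_w\to\xi_w$. For $\zeta\in\cK$, this limit is the tangential part of $\zeta(\infty)$, by the last assertion of Lemma \ref{lem:hpl}.

Suppose $[\zeta]=0$. After subtracting the differential of an extension of $\mathsf i\beta+\mathsf k\zeta$, the form has a primitive in $\Omega_w(N_0)$. Extend that primitive to the end by the pull-back of its boundary value. We conclude that
\begin{equation}\label{eq:exact}
 [\zeta]=0\ \Longrightarrow\ \zeta=d\beta'\text{ weakly, with }\beta'\in e^{\delta r/2}L^2 .
\end{equation}
If also $\zeta\in\cK_a$, then $\zeta(\infty)=0$, so $\zeta\in e^{-\delta r}L^2$ and $\|\zeta\|^2=\langle d\beta',\zeta\rangle=0$.
\end{proof}

The $L^2$ harmonic forms are the subspace $\cK_0$ on which $\zeta(\infty)=0$.

\subsection{The rescaled spectrum}
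For $\xi\in V_>$, put $\beta_u\xi=\sum_qm_{a_q}(u)^{-1/2}e^{a_q\varphi_u}\xi_q$ on $[0,u]$, in the cylindrical trivialization of \S\ref{sec:model}. Every $\sigma$ in the domain of $D$ on $N_u$ has a decomposition, linear in $\sigma$,
\begin{equation}\label{eq:dec}
 \sigma=\zeta+\beta_u\xi+f+\rho,\qquad\|\pa_rf\|+\|\rho\|\le C\big(\|D\sigma\|+u^{-1}\|\sigma\|\big).
\end{equation}
Here $\zeta\in\cK$ and $\xi\in V_>$ are $O(\|\sigma\|)$, and $f=\sigma^0-\zeta^0$ is $\bbV$-valued with $f(0)=0$.

To see this, split $\sigma$ with a cutoff in $r/u$ that varies on $[u/3,2u/3]$. To the first piece apply Lemma \ref{lem:harm}(a). To the second apply \eqref{eq:E2}, and consider $D_b$ on $(-\infty,u]$. Up to translation this operator does not depend on $u$. Off the range of $\Pi_0$, its essential spectrum avoids zero and its kernel consists of the $e^{\varphi_u\sa}\xi$ with $\xi\in V_>$.

\begin{lemma}\label{lem:weyl}
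On $N_u$, on tubes and on their models, $\Tr(1+t\Delta)^{-m}\le C(1+u/\sqrt t)$ for $t\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:crude}, it suffices to show that $|D|$ has $O(u\mu)$ eigenvalues below $\mu$ when $1/u\le\mu\le\mu_0$, for some $\mu_0>0$. On $N_u$, take $l\ge1$ and impose the $O(1+u/l)$ conditions $\zeta=0$, $\xi=0$ and $f(jl)=0$ for all integers $j$. Then \eqref{eq:dec} gives $\|\sigma\|\le Cl(\|D\sigma\|+u^{-1}\|\sigma\|)$. Taking $l$ to be a small multiple of $1/\mu$ proves the claim. For the models, separate variables and use Dirichlet-Neumann bracketing in $r$. For tubes, use Proposition \ref{prop:conv}(a).
\end{proof}

Let $\mathfrak H=\cK_0\oplus V_>\oplus L^2([0,1];\bbV)$, and define
\[
 I_u(\zeta_0,\xi,f)=\zeta_0+\beta_u\xi+u^{-1/2}f(r/u)\in L^2(N_u).
\]
Then $I_u^*I_u\to1$ weakly. Let $D_\infty=0\oplus0\oplus c_0\pa_y$, with boundary conditions $f(0)\in\mathbb L=\{\zeta(\infty):\zeta\in\cK\}$ and $f(1)\in V_w$. It is symmetric by Lemma \ref{lem:harm}(b).

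\begin{proposition}\label{prop:res}
We have $\mathbb L=L'\oplus dr\wedge L'^\perp$, and on $N_u$,
\[
 \big\|(uD-i)^{-1}-I_u(D_\infty-i)^{-1}I_u^*\big\|\to0 .
\]
\end{proposition}

\begin{proof}
Let $\|\sigma_u\|+u\|D\sigma_u\|$ be bounded along a sequence $u\to\infty$, and decompose $\sigma_u$ by \eqref{eq:dec}. Then $\rho_u\to0$, and $\sqrt uf_u(uy)$ is bounded in $H^1[0,1]$ and vanishes at $0$. Consequently $\sqrt u\,\zeta_u(\infty)$ is bounded too. Along a subsequence,
\begin{equation}\label{eq:sub}
 \zeta_u\to\zeta_0\in\cK_0,\qquad\xi_u\to\xi,\qquad\sqrt u\,\big(\zeta_u(\infty)+f_u(uy)\big)\to f(y),
\end{equation}
the last uniformly and weakly in $H^1$. Thus $f(0)\in\mathbb L$, and the absolute boundary condition gives $f(1)\in V_w$. So $\sigma=(\zeta_0,\xi,f)$ lies in the domain of $D_\infty$, and $\|\sigma_u-I_u\sigma\|\to0$.

Let $\tau\in\cK_0\oplus V_>\oplus C_c^\infty((0,1);\bbV)$. Cut off the first two components of $I_u\tau$ where they are exponentially small, use \eqref{eq:E2} for the last two, and integrate by parts. This gives
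\[
 \langle uD\sigma_u,I_u\tau\rangle=\langle\sigma_u,I_uD_\infty\tau\rangle+o(1),
\]
so $I_u^*uD\sigma_u\to D_\infty\sigma$ weakly.

Taking $\sigma_u=(uD\mp i)^{-1}I_u\tau$, for any $\tau\in\mathfrak H$, shows that $D_\infty\mp i$ is onto. So $D_\infty$ is self-adjoint, which forces $\dim\mathbb L=\dim V_w$ and proves the first claim. For the second, take $\sigma_u=(uD-i)^{-1}\tau_u$ for an arbitrary bounded sequence $\tau_u$, and use that $(D_\infty-i)^{-1}$ is compact.
\end{proof}

Squeezing the last component of $I_u$ into $[\sqrt u,u]$ and orthonormalizing changes $I_u$ by an operator tending strongly to zero. We therefore assume from now on that $I_u$ is a degree-preserving isometry.

\subsection{The complex of small eigenforms}\label{sec:smallcx}
The kernel of $D_\infty$ is $\cK_0\oplus V_>\oplus L'$, and its other eigenvalues have modulus at least $\pi/2$. Let $\Omega_u^{\sm}$ be the span of the eigenforms on $N_u$ with $u^2\Delta\le1$. It is a subcomplex with cohomology $H^*(\oN;F)$, and it is asymptotic to $I_u\ker D_\infty$.

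The Fr\'echet complex $\mathcal C$ has finite dimensional cohomology, so its coboundaries are closed. Hence there is a continuous graded map $\varpi:\mathcal C\to\IH_w$ sending each cocycle to its class. Then $\Phi_u=(\varpi J_u,\pi_u)$ is a filtered quasi-isomorphism from $\Omega^*(N_u;F)$ to $\IH_w\oplus V_>$ with the differential $(\cdot,\xi)\mapsto(-\varpi(0,\xi),\pa\xi)$. This is a model as in \S\ref{sec:ih}, independent of $u$.

\begin{proposition}\label{prop:iso}
The map $\zeta\mapsto[\zeta]$ gives isomorphisms $\cK_a\cong\IH_w$ and $\cK_0\cong\ker\ell$, and $L'=L$. Identify $\IH_w\oplus V_>$ with $E$ by a splitting of $\ell$. Let $\lambda$ act on $\ker\ell$, $L$, $V_q$ by $1$, $\sqrt u$, $m_{a_q}(u)^{1/2}$. Then $\lambda\Phi_u:\Omega_u^{\sm}\to E$ differs by $o(1)$ from the orthogonal projection to $I_u\ker D_\infty\cong E$.
\end{proposition}

\begin{proof}
Let $\sigma_u\in\Omega_u^{\sm}$ be bounded, and pass to a subsequence satisfying \eqref{eq:sub}. Now $f$ is a constant in $L'$. On the last slab, $\sigma_u-\beta_u\xi$ tends to zero in $L^2$ and is bounded in $H^1$. So its boundary value tends to zero in $L^2$. By Lemma \ref{lem:hpl}, $e^{u\sa}\mathsf pe^{-u\sa}$ tends to the orthogonal projection onto $V$. Therefore $m_{a_q}(u)^{1/2}(\pi_u\sigma_u)_q\to\xi_q$.

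In particular $\pi_u:\Omega_u^{\sm}\to V_>$ is onto for large $u$. Its kernel has dimension $\dim\cK_0+\dim L'=\dim\cK_a$, and has cohomology $\IH_w$ by the five lemma. So $\dim\cK_a\ge\dim\IH_w$, and Lemma \ref{lem:harm}(c) gives the first assertions.

Next, $J_u\sigma_u-J_\infty\zeta_u=O(1/u)$ in $\mathcal C$. For the first component, use \eqref{eq:dec}, the bounds $\|D^j\sigma_u\|\le Cu^{-j}$, and elliptic regularity near $N_0$. For the second, use \eqref{eq:dec}, \eqref{eq:pbound} and $|f_u(r)|\le C\sqrt r/u$. Hence $\varpi J_u\sigma_u=[\zeta_u]+O(1/u)$. This tends to $[\zeta_0]$, and its image under $\sqrt u\,\ell$ tends to $f$, by \eqref{eq:sub} and Lemma \ref{lem:harm}(c).
\end{proof}

We now let the fiber vary. Since $\omega$ is bounded, horizontal transport along a short path in $S$ is an isomorphism of de Rham complexes that changes norms by a factor close to one, uniformly in $u$. The eigenvalues then also change by a factor close to one \cite{Do}. So Lemma \ref{lem:weyl} and the spectral gap above $\Omega_u^{\sm}$ are locally uniform on $S$.

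By \eqref{eq:exact}, the transport of an $L^2$ harmonic form has the same class in $\IH_w$ as its harmonic projection. Thus the flat bundle $\ker\ell$ is the reduced $L^2$ cohomology, with its quotient metric. As in the compact case, this metric is smooth and $\omega_{\ker\ell}$ is the compression of $\omega$ to $\cK_0$. The three components of $I_u$ concentrate in different regions, so
\begin{equation}\label{eq:omega}
 I_u^*\omega I_u\to\omega_{\ker\ell}\oplus\omega_{V_>}\oplus\omega_{V_w}\qquad\text{in norm.}
\end{equation}

\begin{proposition}\label{prop:tail}
Let $\vartheta=\sum\vartheta_q$. For fixed $s,t>0$, as $u\to\infty$,
\begin{align*}
 \sA(N_u|E;su^2)\equiv{}&\frac12\int_s^\infty\big(\theta_L-\chi'(L)\big)\frac{ds'}{s'}-\frac12\chi'(E)\Log(su^2)\\
 &-\frac12\chi(L)\log u-\frac12\sum_{q>w}\chi_q\log m_{a_q}(u)+o(1),\\
 \sA(\pa N_u|V;t)\equiv{}&\frac12\Rint_t^\infty\vartheta\,\frac{ds}s-u\sum_q\chi_qa_q+o(1).
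\end{align*}
\end{proposition}

\begin{proof}
Define $\theta^{\sm}_u(t)$ using the compression of $\sqrt t(d^*-d)+\omega$ to $\Omega^{\sm}_u$. By Lemmas \ref{lem:calc} and \ref{lem:weyl}, $(\theta_u-\theta_u^{\sm})(s'u^2)$ is $O(s'^{-1/4})$ uniformly in $u$, for $s'\ge s$. By Proposition \ref{prop:res} and \eqref{eq:omega}, it tends to $\theta_L(s')-\chi'(L)$. This gives the first term.

For $q>w$, the ratio $m_{a_q}(u)e^{-2a_qu}$ has a positive limit. By the last part of Lemma \ref{lem:var} we may absorb it into the metric of $V_q$, and so assume that $\lambda=e^{a_qu}$ on $V_q$. With $T=su^2$, it remains to show that
\begin{equation}\label{eq:fd}
\begin{split}
 \frac12\Rint_T^\infty\theta_u^{\sm}\frac{dt}t&-\sum_j\cT(E_j,d_j)-\tc(g_\infty,g_{L^2})\\
 &\equiv-\frac12\chi'(E)\Log T-\sum_a\chi(E^{(a)})\log\lambda_a+o(1).
\end{split}
\end{equation}

Lift homogeneous bases of $E_\infty$ and of the spaces $\operatorname{im}d_j^*$ to the model complex, as in the definition of the spectral sequence, and adjoin the differentials of the lifts. This gives an automorphism $G$, equal to $1$ plus terms lowering the level, that conjugates the differential to $\sum d_j$. We have $\lambda G\lambda^{-1}\to1$. By Proposition \ref{prop:iso}, $\lambda G\Phi_u$ therefore identifies $\Omega_u^{\sm}$ with the space $E$, carrying an inner product $g_u\to g_E$, a one-form tending to $\omega_E$, and the differential $d=\sum\varepsilon_j(u)d_j$. For the non-zero $d_j$, the factor $\varepsilon_j$ has the form $e^{-cu}$ or $\sqrt u\,e^{-cu}$. The levels were chosen so that $\varepsilon_{j'}/\varepsilon_j\to0$ for $j'>j$.

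The non-zero singular values $\mu$ of $d$ are comparable to the $\varepsilon_j$, so $\int_T^\infty e^{-t\mu^2}\frac{dt}t=-\log\mu^2-\Log T+o(1)$. In degree zero, \eqref{eq:fd} now only says that the norms on $\det\Omega_u^{\sm}$ and $\det E$ have ratio $(1+o(1))\prod\lambda_a^{\chi(E^{(a)})}$. This is Proposition \ref{prop:iso}.

In positive degree, compare $\sqrt t(d^*-d)$ with the zero operator on the spectral subspace $\{t\Delta\le1\}$, which contributes nothing. By Lemma \ref{lem:calc}(b), the positive degree part of $\theta_u^{\sm}(t)$ is at most
\begin{equation}\label{eq:dom}
 C\sum_\mu\min\big(\sqrt t\mu,(\sqrt t\mu)^{-1}\big).
\end{equation}
Suppose that $\sigma_u\to\sigma$ and that $\varepsilon_j^{-1}(d+d^*)\sigma_u$ is bounded. The two summands are orthogonal, so each is bounded. Since $d^*=g_u^{-1}(\sum\varepsilon_id_i^*)g_u$, it follows that $\sigma\in E_j$, and that the $E_j$-component of $\varepsilon_j^{-1}(d+d^*)\sigma_u$ tends to $(d_j+d_j^*)\sigma$. So the resolvent of $\varepsilon_j^{-1}(d+d^*)$ tends to that of $d_j+d_j^*$ on $E_j$. By Lemma \ref{lem:calc}(b), $\theta_u^{\sm}(t\varepsilon_j^{-2})$ tends to the heat supertrace of $(E_j,d_j)$.

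By \eqref{eq:dom}, the first term of \eqref{eq:fd} therefore converges to $\sum\cT(E_j,d_j)$ in positive degree, pointwise and boundedly on $S$. Finally $g_\lambda^{-1}g_{L^2}\to1$ on cohomology. Both metrics have bounded logarithmic derivatives, so the convergence is locally uniform, and $\tc(g_\lambda,g_{L^2})\to0$ along the linear path. By \eqref{eq:ginf} this proves \eqref{eq:fd}.

For $\pa N_u$ the argument is the same, with $T=t$ fixed. Proposition \ref{prop:conv}(a) provides the spectral gap and shows that the small eigenforms converge to $V$. The chain map $\mathsf p$ replaces $\Phi_u$, and $\lambda=e^{u\sa}$.
\end{proof}

\section{Cusp truncation and analytic torsion forms}\label{sec:limit}

We subtract the divergences of the model by setting
\[
 G_u(t)=\sA(N_u|E;t)-\sum_q\chi_q\sA_u^{a_q}(t),\qquad G_u^\pa(t)=\sA(\pa N_u|V;t)+u\sum_q\chi_qa_q .
\]

\subsection{Short times}
Let $\psi$ be a function of $r-u$ that vanishes for $r\le u-2$ and equals one for $r\ge u-1$. We identify nearby $N_u$ by the flow of $\psi\pa_r$. The operator $\alpha$ of Lemma \ref{lem:var} is then $\alpha_1+\alpha_2+\alpha_3$, where
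\[
 \alpha_2=2(\pa_u\varphi_u-\psi)\sa,\qquad\alpha_3=2\psi\sa+\psi'(1-2\,dr\wedge\iota_{\pa_r}).
\]
The term $\alpha_1=O(e^{-2u})$ comes from the cutoff of the $O(x^2)$ terms. Like any variation of metrics, it has the form $\sum k_{ab}c_a\hat c_b+k_F$, where $k_F\in\operatorname{End}F$ and the indices run over a coframe of $N$. The three terms are supported in $[u-7,u-6]$, $[u-4,u-1]$ and $[u-2,u]$. Put $h=\sqrt t$ and $\varepsilon=\frac12(m+1+\dim S)^{-1}$.

\begin{lemma}\label{lem:getzler}
If $h\le1$ and $e^{-u}\le h^{1-\varepsilon}$, then $|\Str(\alpha_ie^{X_t^2})|\le Cu\,h^{1/2}$ for $i=1,2$.
\end{lemma}

\begin{proof}
Put $\eta=h^{1-\varepsilon}$. By \eqref{eq:crude} we may assume that $h$ is small. The operator $e^{X_t^2}$ is obtained from $e^{-P}$, where $P=h^2\bbA^2$, by multiplying $k$-forms on $S$ by $h^{-k}$.

\emph{Localization.} Cover $Y$ by $O(\eta^{-n})$ balls $B(y_0,\eta/2)$, and multiply $\alpha_i$ by an element of a subordinate partition of unity. Let $U$ be the region over $I\times B(y_0,\eta)$, where $I=(u-8,u-5)$ if $i=1$ and $I=(u-5,u)$ if $i=2$. By \eqref{eq:E1}, the form norm of $h^2\Delta$ is uniformly equivalent to
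\[
 \|\sigma\|_*=\|\sigma\|+h\|\sigma\|_{H^1}+h\|e^\varphi D_Z\sigma\| .
\]
The form $P-h^2\Delta$ is nilpotent and bounded in this norm. If $\varrho$ is $1$-Lipschitz on $\bbR\times Y$, conjugation by $e^{c\varrho/h}$ is a small form perturbation. So the proof of Lemma \ref{lem:calc}(c) applies to the resolvent of $P$. It lets us replace $P$ by its Dirichlet realization on $U$, with an error $O(uh^\infty)$. On $U$, vertical ellipticity and $e^{-u}\le\eta$ give
\begin{equation}\label{eq:vert}
 h\|\nabla_Z\sigma\|\le C\eta\|\sigma\|_* .
\end{equation}

\emph{Degrees.} Use the frame of $TY$ obtained by radial transport from $y_0$. Call $c_0,\dots,c_n$ and a basis of $T^*S$ the \emph{counted} generators. If $i=2$, count $\hat c_0$ as well. Every operator is uniquely a sum $\sum\gamma_JA_J$, where $\gamma_J$ is a monomial of degree $|J|$ in the counted generators and $A_J$ supercommutes with them. We claim that, after a gauge transformation,
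\begin{equation}\label{eq:claim}
 |\langle P_J\sigma,\sigma'\rangle|\le C\eta^{|J|}\|\sigma\|_*\|\sigma'\|_* .
\end{equation}

Up to a rescaling of forms on $S$, $d_H+d_H^*$ is the Bismut superconnection of $\cY\to S$ coupled to the unitary connection of $\Omega^*(Z;F)$, plus a term of order zero that is linear in $\hat c_1,\dots,\hat c_n$ \cite[\S III]{BL}. Bismut's Lichnerowicz formula \cite[Theorem 10.17]{BGV} is algebraic and applies with these coefficients. It gives
\[
 (d_H+d_H^*)^2=-\sum_{j=1}^n\Big((\nabla_j+\Gamma_j)^2-(\nabla+\Gamma)_{\nabla_{e_j}e_j}\Big)+W_0 .
\]
Here $\nabla$ has degree zero, $\Gamma_j$ is quadratic in the counted generators with coefficients pulled back from $\cY$, and $W_0$ is a vertical operator of order at most one and degree at most two.

In our frame $\Gamma_j(y_0)$ has positive degree on $S$. Conjugating by $\exp(-\sum y^j\Gamma_j(y_0))$, in normal coordinates, makes $\Gamma_j=O(\eta)$ on $U$. This conjugation does not change $h^2\Delta$, commutes with $D_Z$, and acts linearly on the generators. It preserves the descriptions of $Q$, $Q'$ and $\alpha_i$. Moreover $D_r$ anticommutes with $d_H+d_H^*$, and $D_r^2=-\pa_r^2+\varphi'^2\sa^2-\varphi''c_0\hat c_0\sa$. With \eqref{eq:vert}, this proves \eqref{eq:claim} for $h^2\bbA_1^2$.

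The term $(he^\varphi D_Z)^2$ has degree zero. The term $h^2[e^\varphi D_Z,\bbA_1]$ has degree at most one and is $O(h)$ as a form, by \eqref{eq:cross}.

It remains to treat $W=h(e^{-\varphi}Q+e^{-2\varphi}Q')$. By the description of $Q$ and $Q'$ and by \eqref{eq:vert}, $\|W_J\sigma\|\le C\eta^{|J|}\|\sigma\|_*$, and likewise for the formal adjoint. This handles $W^2$ and $[he^\varphi D_Z,W]$. Finally, $\bbA_1$ consists of terms linear in the base generators and of cubic terms with coefficients from $\cY$. So a term of $[h\bbA_1,W]$ arises from a term of $W$ in one of three ways:
\begin{itemize}
\item the degree does not increase, and a derivative $h\nabla_j$ is added;
\item the degree increases by at most one, and a factor $h$ is added;
\item a derivative in $Q'$ falls on a cubic term, which gives a bundle map of size $h^2e^{-2u}$ and degree at most four.
\end{itemize}
Each of these satisfies \eqref{eq:claim}.

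\emph{The heat operator.} The component $P_\emptyset$ is the average of $h^2\Delta$ over the finite group generated by the counted Clifford variables. So it is nonnegative, and $\Lambda=(1+P_\emptyset)^{1/2}$ defines a norm uniformly equivalent to $\|\cdot\|_*$. By \eqref{eq:vert} and the min-max principle,
\[
 \Tr\Lambda^{-2m}\le Ch^{-1}(\eta/h)^{m-1}.
\]
For $M\eta\le1$, the norm $\sum_J(M\eta)^{-|J|}\|A_J\|$ is submultiplicative. By \eqref{eq:claim}, the operator $\Lambda^{-1}(P-P_\emptyset)\Lambda^{-1}$ has norm $O(1/M)$. Fix $M$ large. For $z$ on the rays $-1+e^{\pm i\pi/4}\bbR_+$, a Neumann series gives $(P-z)^{-1}=\Lambda^{-1}A(z)\Lambda^{-1}$, with $A(z)$ bounded in this norm. Write $e^{-P}$ as a contour integral of $e^{-z}(P-z)^{-m}$ and use H\"older's inequality. We obtain
\[
 \|(e^{-P})_J\|_1\le C\eta^{|J|}h^{-1}(\eta/h)^{m-1}.
\]

The supertrace of a monomial vanishes unless it contains every counted Clifford variable. Now $\alpha_2$ has degree zero, so its $k$-form contribution requires $|J|\ge n+2+k$. The operator $\alpha_1$ has degree at most one, which requires $|J|\ge n+k$, and $\|\alpha_1\|\le C\eta^2$. In both cases, summing over the balls and multiplying by $h^{-k}$ gives the bound $Ch(\eta/h)^{m+1+k}\le Ch^{1/2}$.
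\end{proof}

\begin{proposition}\label{prop:short}
Modulo exact forms, $G_u(t)-\frac12G_u^\pa(t)$ converges as $u\to\infty$ for each $t\le1$. The limit has a finite part at $t=0$, and
\[
 \FP_{t=0}\lim_{u\to\infty}\big(G_u-\tfrac12G_u^\pa\big)\equiv\lim_{u\to\infty}\Big(\cT(N_u|E)-\tfrac12\cT(\pa N_u|V)\Big)-\tfrac12\chi(V)\log2 .
\]
\end{proposition}

\begin{proof}
Let $h_u=e^{-u/(1-\varepsilon)}$. Near the support of $\alpha_1+\alpha_2$, the metric multiplied by $e^{2u}$ has uniformly bounded geometry and volume $O(e^{(n+1)u})$. In this metric the coefficients of $e^{-2u}\bbA^2$ are bounded with all derivatives. For $h\le2h_u$ we have $he^u\le Ch^\varepsilon$ and $e^u\le C/h$. So the local heat expansion, taken to sufficiently high order, gives
\[
 \Str\big((\alpha_1+\alpha_2)e^{X_t^2}\big)=\sum_{|l|\le l_0}A_l(u)h^l+O(h)\qquad(h\le2h_u).
\]
For $h\in[h_u,2h_u]$ Lemma \ref{lem:getzler} also applies, so this Laurent polynomial is $O(h_u^{1/3})$ there. By equivalence of norms on a finite dimensional space, $|A_l(u)|h_u^l\le Ch_u^{1/3}$ for every $l$. Thus the terms with $l>0$ are $O(h^{1/3})$ for $h\le h_u$, and those with $l\le0$ are $O(h^{1/3})$ for $h\ge h_u$. For all $h\le1$ we conclude that
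\begin{equation}\label{eq:match}
 \Str\big((\alpha_1+\alpha_2)e^{X_t^2}\big)=\sum_{l\le0}A_l(u)h^l+O(uh^{1/3}),\qquad|A_l(u)|\le Ce^{-u/3}.
\end{equation}

By Lemma \ref{lem:var}, $\pa_u(G_u-\frac12G_u^\pa)\equiv-\frac12\Psi$, where
\[
 \Psi=\Big[\Str(\alpha e^{X_t^2})-\Str_{\pa N_u}(\sa e^{X_t^2})\Big]-\Big[\Str\big((\alpha_2+\alpha_3)e^{X_{b,t}^2}\big)-\sum_q\chi_qa_q\Big].
\]
Proposition \ref{prop:conv} gives $\Psi=O(t^{-C}e^{-cu})$.

The term $\alpha_3$ is supported in the product collar. Up to $O(ut^\infty)$ we may compute its contribution on a half-cylinder, where the method of images gives
\[
 \Str(\alpha_3e^{X_t^2})=\Str_{\pa N_u}(\sa e^{X_t^2})+\chi(V)(\pi t)^{-1/2}+O(ut^\infty).
\]
The same formula holds for the model, with $\sum\chi_qa_q$ as the boundary term. Also $\Str(\alpha_2e^{X_{b,t}^2})=O(uh)$, because the heat kernels of any two Schr\"odinger operators on the line have the same leading term. So $\Psi$ has the expansion \eqref{eq:match} too.

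Use this expansion for $u\le C'|\log t|$, with $C'$ large, and the exponential bound beyond. For fixed $u_0$ we get
\[
 \int_{u_0}^\infty\Psi\,du=\sum_{l\le0}t^{l/2}\int_{u_0}^\infty A_l(u)\,du+O(t^{1/6}\log^2t).
\]
Hence the limit has a finite part at $t=0$, and the finite part commutes with $u\to\infty$. The formula follows from \eqref{eq:1d}.
\end{proof}

\subsection{Long times}
By Proposition \ref{prop:tail}, $G_u^\pa(t)\to\frac12\Rint_t^\infty\vartheta\frac{ds}s$. So $G_u(t)$ has a limit $G(t)$, modulo exact forms. By Proposition \ref{prop:conv}(c) and \eqref{eq:model}, $\Theta_u=\theta_u-\sum\chi_q\theta_u^{a_q}=-2t\pa_tG_u$ converges locally uniformly to
\[
 \Theta=\theta+\frac12\sum_q\big(1+\erf(a_q\sqrt t)\big)\vartheta_q-\frac14\sum_q\chi_qe^{-ta_q^2}.
\]

\begin{proposition}\label{prop:long}
The renormalized integral of $\Theta$ at infinity exists modulo exact forms, and
\[
 G(t)\equiv\frac12\Rint_t^\infty\Theta\,\frac{ds}s-\frac12\sum_{q<w}\chi_q\log|2a_q|+\cS .
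\]
\end{proposition}

\begin{proof}
It suffices to take $t=1$. Let $u\le u'\le2u$ and $1\le t\le u^2$. Split each supertrace at $r=3u/4$, and apply Lemmas \ref{lem:calc}(c) and \ref{lem:weyl}. Up to $O(e^{-cu/\sqrt t})$, the difference $\theta_{u'}-\theta_u$ is then the corresponding difference for the tubes $[u/2,u']\times\pa N$ and $[u/2,u]\times\pa N$. The same holds for the models. By Proposition \ref{prop:conv}(a), the tubes agree with their models up to $O(e^{-cu})$. Summing over $u,2u,4u,\dots$ gives
\[
 |\Theta_u(t)-\Theta(t)|\le Ce^{-cu/\sqrt t}\qquad(1\le t\le u^2).
\]
Hence, for fixed $s\le1$ and $T=su^2\to\infty$,
\[
 G(1)\equiv\frac12\int_1^T\Theta\,\frac{dt}t+G_u(T)+O(e^{-c/\sqrt s})+o(1).
\]

We compute $G_u(T)$ from Proposition \ref{prop:tail} and \eqref{eq:1dlong}. The terms with $q>w$ cancel. For $q<w$ we have $m_{a_q}(u)\to1/|2a_q|$. For $q=w$, scaling gives
\[
 \chi_w\sA^0_u(T)=\frac12\int_s^\infty\big(\theta_{V_w}-\chi'(V_w)\big)\frac{ds'}{s'}-\frac12\chi_w\log u .
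\]
Therefore
\begin{align*}
 G_u(T)\equiv{}&\frac12\int_s^\infty\big(\theta_L-\theta_{V_w}+\chi'(L^\perp)\big)\frac{ds'}{s'}+\frac12\chi(L^\perp)\log u\\
 &-\frac12\chi'(E)\Log T-\frac12\sum_{q<w}\chi_q\log|2a_q|+o(1).
\end{align*}
By the discussion after \eqref{eq:S}, the first line equals
\[
 \cS+\tfrac14\chi(L^\perp)\Log T+\beta\Log s+O(e^{-c/\sqrt s})
\]
for a form $\beta$ of positive degree. So, for a constant $a$ and every $s$, the quantity
\[
 \frac12\int_1^T\Theta\,\frac{dt}t+a\Log T-\frac12\sum_{q<w}\chi_q\log|2a_q|+\cS-G(1)
\]
is eventually within $O(e^{-c/\sqrt s})$ of $-\beta\Log s$ as $T\to\infty$. It does not depend on $s$. Hence $\beta\equiv0$ and the quantity tends to zero.
\end{proof}

\section{A Cheeger-M\"uller theorem for families with fibered cusps}\label{sec:CM}

\begin{theorem}\label{thm:gen}
In any dimension $m$, for any flat bundle $F$ and any $w$, the form $\cT(N)$ is well defined modulo exact forms, and
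\[
 \cT(N)\equiv\lim_{u\to\infty}\Big(\cT(N_u|E)-\frac12\cT(\pa N_u|V)\Big)-\frac{\chi(V)+\chi_w}4\log2-\cE-\cS .
\]
\end{theorem}

\begin{proof}
By Propositions \ref{prop:short} and \ref{prop:long}, the renormalized integral of $\Theta$ exists at both ends. So does that of $\Theta-\theta$, since $Y$ is closed. Thus $\cT(N)$ exists. Take the finite part of $G-\frac14\Rint_t^\infty\vartheta\frac{ds}s$ and use \eqref{eq:mellin}. The right side of Proposition \ref{prop:short} is then equal to
\[
 \cT(N)+\frac14\sum_q\Rint_0^\infty\erf(a_q\sqrt t)\,\vartheta_q\frac{dt}t+\frac14\sum_{q\ne w}\chi_q\log|a_q|-\frac12\sum_{q<w}\chi_q\log|2a_q|+\cS .
\]
The two sums of logarithms add up to
\[
 \frac14\sum_{q\ne w}\chi_q\sign(a_q)\log|2a_q|-\frac{\chi(V)-\chi_w}4\log2 .
\]
By \eqref{eq:mellin}, the first of these terms completes the integrals to $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
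Let $m$ be odd, and vary the metrics on $\oN$ and $F$, keeping them products near the boundary. The interior terms in the expansion of $\Str(\alpha e^{X_t^2})$ are odd powers of $\sqrt t$. By the method of images, the constant term is therefore half that of $\pa N$. By Lemma \ref{lem:var}, $\cT(\oN|E)-\frac12\cT(\pa N|V)$ does not depend on these metrics. In particular the expression under the limit in Theorem \ref{thm:gen} is constant.
\end{proof}

\subsection{Higher R-torsion}

\begin{proof}[Proof of Corollary \ref{cor:IK}]
In positive degree put $\tau^{\mathrm{BL}}(M)=\cT(M)-\tc(H^*(M))$. If all the metrics in \S\ref{sec:ss} are parallel, the normalizing terms vanish in positive degree. So Lemma \ref{lem:var} gives $\cT(\oN|E)\equiv\tau^{\mathrm{BL}}(\oN)+\tc(E)$, and likewise for $\pa N$. By Theorem \ref{thm:main}, the left side of the corollary is $\tau^{\mathrm{BL}}(\oN)-\frac12\tau^{\mathrm{BL}}(\pa N)$.

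We now use two results of Puchol, Zhang and Zhu. First, if closed fibers are cut along a hypersurface as $M=M_1\cup M_2$, their gluing formula \cite{PZZ2} gives
\[
 \tau^{\mathrm{BL}}(M)\equiv\tau^{\mathrm{BL}}(M_1)+\tau^{\mathrm{BL}}(M_2)-\tau^{\mathrm{BL}}(M_1\cap M_2).
\]
So our expression is half of $\tau^{\mathrm{BL}}$ of the double of $\oN$. Second, for closed oriented odd-dimensional fibers, $\tau^{\mathrm{BL}}\equiv b_k\tau^{\mathrm{IK}}$ in degree $4k$ \cite{PZZ3}. Finally, $\tau^{\mathrm{IK}}$ of the double is $2\tau^{\mathrm{IK}}(\overline{\cN})-\tau^{\mathrm{IK}}(\pa\cN)$ \cite{Ig}.
\end{proof}

\subsection{The component of degree zero}
Suppose that $F$ is unimodular, and choose a bundle metric on $\oN$ that is flat on $\det F$. For product metrics and absolute conditions, the logarithm of the analytic torsion of a compact manifold $M$ is $\log\tau(M)+\frac14\chi(\pa M;F)\log2$, where $\tau$ is the R-torsion \cite{BM}. Let $\mu$ and $\nu$ be bases of $\det H^*(\oN;F)$ and $\det H^*(\pa N;F)$ corresponding to orthonormal bases of $E$ and $V$. Theorem \ref{thm:main} gives the following.

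\begin{corollary}
If $m$ is odd and $F$ is unimodular, then in degree zero
\[
 \cT(N)=\log\tau(\oN,\mu)-\tfrac12\log\tau(\pa N,\nu)-\tfrac14\chi_w\log2-\cE .
\]
\end{corollary}

In the setting of \cite{ARS2} we have $\chi_w=0$. Let $\widehat N=\oN\cup\mathcal CZ$ be the space obtained by attaching the cone over $Z$. By the choice of $\mu$, its Mayer-Vietoris sequence has torsion one. So Milnor's formula, as used in \cite[\S5]{ARS2}, and Poincar\'e duality on $Z$ give
\[
 \cT(N)=\log\frac{I\tau(\widehat N)\,\tau(Z)^{1/2}}{I\tau(\mathcal CZ)}-\frac14\sum_{q\ne v/2}(-1)^q\dim H^q(Z;F)\,|v-2q|\log|v-2q| .
\]

\begin{remark}
For unitary bundles this agrees with \cite{Ve}. The formula in the arXiv version of \cite{ARS2} has the additional term $-\frac14\sum_{q>v/2}\chi_q\log2$. The difference appears to come from \S5 of that paper, where the map $(\mu_+,\mu_-)\mapsto\mu_+-\mu_-$ is counted as an isometry on the antidiagonal, although it has norm $\sqrt2$ there.
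\end{remark}

\subsection{An example}\label{sec:ex}
Let $\cY\to S$ be a principal $\bbR/\mathbb Z$-bundle with curvature $\Omega$ and fibers of length $l$. Let $\Sigma$ be a surface with one cusp. Take $\cN=\cY\times\Sigma$, with trivial coefficients and $w=\frac12$. On the circle, $X_t^2=(\sqrt t\,\pa_y\pm l\Omega/\sqrt t)^2$. Poisson summation gives
\[
 \vartheta_1=-\vartheta_0=\frac l{\sqrt{4\pi t}}\sum_{j\in\mathbb Z}e^{-j^2l^2/4t+jl^2\Omega/t}.
\]
So the component of $\cE$ of degree $4k>0$ is
\[
 \frac{\Omega^{2k}}{(2k)!\sqrt{4\pi}}\sum_{j\ge1}j^{2k}\int_0^\infty\erf\big(l\sqrt s/2\big)\,e^{-j^2/4s}\,s^{-2k-3/2}\,ds .
\]
The coefficient is strictly increasing in $l$. All the cohomology bundles have parallel metrics, so the other terms of Theorem \ref{thm:main} do not depend on $l$ in positive degree. For the Hopf bundle over $\mathbb{CP}^{2k}$, the class of $\cT(N)$ in $H^{4k}(S;\bbR)$ therefore varies with $l$. Thus $\cE$ cannot be replaced by an invariant of the smooth family.

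\end{document}
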